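\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\val}{Val}
\newcommand\KK{\mathbb K}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}

\begin{document}

\title{A Gap Theorem for bivariate lacunary polynomials without Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bound of Chattopadhyay, Grenet, Koiran, Portier
and Strozecki on the valuation of a nonzero polynomial
$\sum_{j=1}^k a_jX^{\alpha_j}(1+X)^{\beta_j}$ in characteristic zero.
The proof counts sign changes in the basis of powers of $1+X$: adding a term
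creates at most two, and dividing by $X$ destroys at least one.
It also replaces $\binom k2$ by the optimal value $2k-3$, which answers a
question of these authors. The gaps in their Gap Theorem, and the degrees
arising in their algorithm for linear factors, thus become linear in~$k$.
\end{abstract}

\section{Introduction}

A bivariate polynomial
\[P(X,Y)=\sum_{j=1}^k a_jX^{\alpha_j}Y^{\beta_j}\]
is called \emph{lacunary} when it is given by its $k$ terms, with exponents in
binary. Its degree may then be exponential in its size. Some of its factors can
nevertheless be computed in polynomial time, as shown in one variable by
Cucker, Koiran and Smale~\cite{CKS99} and by H.~W.~Lenstra~\cite{Len99}, and in
two variables by Kaltofen and Koiran~\cite{KK05}. Each of these algorithms uses
a \emph{Gap Theorem} to cut $P$ into pieces of small degree, and the required
gaps depend on the heights of the coefficients. Chattopadhyay, Grenet, Koiran,
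Portier and Strozecki~\cite{CGKPS13} removed this dependence. Their main result
concerns the \emph{valuation} $\val(f)$ of a nonzero univariate polynomial $f$,
that is the exponent of its lowest monomial. They prove~\cite[Theorem~1]{CGKPS13}
that in characteristic zero, for $\alpha_1\le\dots\le\alpha_k$,
\begin{equation}\label{eq:old}
\val\Bigl(\sum_{j=1}^k a_jX^{\alpha_j}(1+X)^{\beta_j}\Bigr)
\le\max_{1\le j\le k}\left(\alpha_j+\binom{k+1-j}{2}\right)
\end{equation}
whenever the sum is nonzero. They also give examples of valuation
$\alpha_1+2k-3$, and ask whether the best bound is linear or quadratic.

In this paper, we prove~\eqref{eq:old} by counting sign changes. The original
proof extracts a basis from the terms, applies the Wronskian criterion for
linear independence, and estimates the valuation of the Wronskian from below
and from above. The journal version~\cite{CGKPS21} keeps this proof, and later
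bounds of the same kind also rest on Wronskians~\cite{Gre16,KS20,Mou26}.
The proof below uses no derivative and no determinant. It adds the terms one at
a time and applies a single elementary lemma, which we prove in full.
It yields a stronger statement, with $\max(0,2m-3)$ in place of each
$\binom m2$, so that the examples of~\cite{CGKPS13} turn out to be extremal.
We then deduce the Gap Theorem, the identity test and the algorithm for linear
factors. The further extensions given in~\cite{CGKPS13}, to products of more
polynomials (used for factors with a term in $XY$) and to large characteristic,
are not reproved here. Section~\ref{sec:posChar} shows that our sharper bound
is false in the latter setting.

The tools are not new. The fact that multiplication by $Z-1$ increases the
number of sign changes of a polynomial in $Z$ is the classical step, due to
Segner and Gauss, in the proof of Descartes' rule of signs (see~\cite{Ben13}).
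Avenda\~no~\cite{Ave09} follows sign changes along a Horner scheme, at a cost
of two per term, to bound the number of real roots of $P(X,1+X)$. Our induction
has the same shape. His bound counts multiplicities except at $0$ and $-1$;
to reach the root $0$, we change the basis and divide where he multiplies.

Sign changes have also been used for sums that vanish identically. Extending a
theorem of D'Angelo, Kos and Riehl~\cite{DKR03}, Lebl and Peters~\cite{LP11}
consider real forms with $N$ terms and no monomial factor that are divisible by
$X_0+X_1+X_2$, while no nonempty proper subsum is. They prove that the degree
is at most $2N-5$, by comparing sign changes on consecutive rows of a diagram
of the quotient. Gaps of linear size for real identities are therefore implicit
in their work. What is new here, to our knowledge, is the linear bound on the
valuation of a nonzero sum, and the resulting proof of~\eqref{eq:old}.

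\section{Bound on the valuation}\label{sec:val}

Throughout this section, $\KK$ is an arbitrary field of characteristic zero and
exponents are nonnegative integers. Coefficients may be zero and terms may be
repeated. We set
\[g(m)=\max(0,\,2m-3).\]

\begin{theorem}\label{thm:val}
Every nonzero polynomial $P=\sum_{j=1}^k a_jX^{\alpha_j}(1+X)^{\beta_j}$, where
$a_j\in\KK$ and $\alpha_1\le\dots\le\alpha_k$, satisfies
\[\val(P)\le\max_{1\le j\le k}\bigl(\alpha_j+g(k+1-j)\bigr).\]
\end{theorem}

This implies~\eqref{eq:old}, because $\binom m2-(2m-3)=\frac12(m-2)(m-3)\ge0$
for every integer $m\ge1$.

\begin{definition}
Let $Z=1+X$, and write $f\in\QQ[X]$ as $f=\sum_i c_iZ^i$. We denote by $V(f)$
the number of \emph{sign changes} of the sequence $c_0,c_1,\dots$, zeros being
ignored.
\end{definition}

\begin{lemma}\label{lemma:signs}
Let $f\in\QQ[X]$ be nonzero, $a\in\QQ$ and $\beta\ge0$. Then
\[V(f+aZ^\beta)\le V(f)+2\qquad\text{and}\qquad V(Xf)\ge V(f)+1.\]
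\end{lemma}

\begin{proof}
Adding $aZ^\beta$ replaces one entry of the sequence. Deleting the old entry
creates no sign change, and inserting the new one creates at most two.

For the second inequality, let $r=V(f)$ and choose $i_0<\dots<i_r$ such that
$c_{i_0},\dots,c_{i_r}$ are nonzero and alternate in sign. Put $i_{-1}=-1$ and
$i_{r+1}=\deg f+1$, with $c_i=0$ at these two indices. The coefficient of $Z^i$
in $Xf=(Z-1)f$ is $d_i=c_{i-1}-c_i$. The $r+2$ sums
\[\sum_{i_{t-1}<i\le i_t}d_i=c_{i_{t-1}}-c_{i_t}\qquad(0\le t\le r+1)\]
are nonzero and alternate in sign. Each contains a term $d_i$ of its own sign,
so $V(Xf)\ge r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
Let $\nu=\val(P)$. We assume that $\nu>\alpha_k$, as there is otherwise nothing
to prove.

We may take the $a_j$ rational. Indeed, let $\lambda$ be a $\QQ$-linear form on
their $\QQ$-span that is nonzero on the coefficient of $X^\nu$ in $P$. Since
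$X^{\alpha_j}Z^{\beta_j}\in\ZZ[X]$, replacing each $a_j$ by $\lambda(a_j)$
applies $\lambda$ to each coefficient of $P$, and this preserves~$\nu$.

We may also suppose that no partial sum
$P_j=\sum_{i\le j}a_iX^{\alpha_i}Z^{\beta_i}$, $1\le j\le k$, is zero.
If $P_j=0$, delete the first $j$ terms. This changes neither $P$ nor the numbers
$\alpha_i+g(k+1-i)$ attached to the remaining terms.

Now $X^{\alpha_j}$ divides $P$ and all the terms of index greater than $j$.
Hence $Q_j=P_j/X^{\alpha_j}$ is a nonzero polynomial, and
\begin{equation}\label{eq:rec}
Q_{j-1}=X^{\alpha_j-\alpha_{j-1}}\bigl(Q_j-a_jZ^{\beta_j}\bigr)
\qquad(2\le j\le k).
\end{equation}
Lemma~\ref{lemma:signs} gives
$V(Q_{j-1})\ge(\alpha_j-\alpha_{j-1})+V(Q_j)-2$. In other words,
\emph{the number $\alpha_j+V(Q_j)$ increases by at most $2$ at each step.}

As $X$ divides $Q_k$ but not $Q_1=a_1Z^{\beta_1}$, we have $k\ge2$,
and~\eqref{eq:rec} forces $\alpha_2=\alpha_1$. Thus
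$Q_2=a_1Z^{\beta_1}+a_2Z^{\beta_2}$ has at most one sign change. At the other
end, $X^{\nu-\alpha_k}$ divides $Q_k$, so $V(Q_k)\ge\nu-\alpha_k$ by the lemma.
Therefore
\[\nu\le\alpha_k+V(Q_k)\le\alpha_2+V(Q_2)+2(k-2)\le\alpha_1+2k-3.\qedhere\]
\end{proof}

\begin{remark}\label{rk:uv}
The theorem also holds with $uX+v$ in place of $1+X$ when $uv\ne0$. The
substitution $X\mapsto vX/u$ preserves valuations and sends $uX+v$ to $v(1+X)$.
\end{remark}

The bound is attained by the polynomials constructed in~\cite{CGKPS13}, where
they are verified by the Wilf--Zeilberger method. Their existence also follows
from the classical expansion of a power sum.

\begin{proposition}\label{prop:tight}
For every $k\ge2$, equality holds in Theorem~\ref{thm:val} for some polynomial
of valuation $\alpha_1+2k-3$, with linearly independent
$X^{\alpha_j}(1+X)^{\beta_j}$.
\end{proposition}

\begin{proof}
Let $n=2k-3$. The symmetric form $A^n+B^n$ can be written as
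$\sum_{i=0}^{k-2}b_i(A+B)^{n-2i}(AB)^i$ with $b_i\in\ZZ$, and setting $B=0$
shows that $b_0=1$. For $A=Z$ and $B=-1$, this reads
\[X^n=-1+Z^n-\sum_{i=1}^{k-2}(-1)^ib_iX^{n-2i}Z^i.\]
The $k$ polynomials $1$, $Z^n$ and $X^{n-2i}Z^i$ have distinct degrees, so they
are linearly independent. Once they are sorted, $\alpha_1=\alpha_2=0$ and
$\alpha_j=2j-5$ for $j\ge3$. The maximum in Theorem~\ref{thm:val} is thus $2k-3$.
\end{proof}

The Gap Theorem now follows by the argument of~\cite{CGKPS13}.

\begin{theorem}[Gap Theorem]\label{thm:gap}
Let $u,v\in\KK$ be nonzero, $\alpha_1\le\dots\le\alpha_k$ and $1\le\ell<k$.
Write $P=\sum_{j=1}^k a_jX^{\alpha_j}(uX+v)^{\beta_j}$ as $Q+R$, where $Q$
consists of the first $\ell$ terms. If
\begin{equation}\label{eq:gap}
\alpha_{\ell+1}>\max_{1\le j\le\ell}\bigl(\alpha_j+g(\ell+1-j)\bigr),
\end{equation}
then $P=0$ if and only if $Q=R=0$. Moreover, \eqref{eq:gap} first holds at the
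least $\ell$ such that $\alpha_{\ell+1}>\alpha_1+g(\ell)$.
\end{theorem}

\begin{proof}
If $Q\ne0$, then $\val(Q)<\alpha_{\ell+1}$ by Theorem~\ref{thm:val} and
Remark~\ref{rk:uv}. Since $X^{\alpha_{\ell+1}}$ divides $R$, we get $P\ne0$.
This proves the equivalence.

Condition~\eqref{eq:gap} implies $\alpha_{\ell+1}>\alpha_1+g(\ell)$. Conversely,
let $\ell$ be the least index with the latter property, so that
$\alpha_j\le\alpha_1+g(j-1)$ for $j\le\ell$. We have $g(s)+g(t)\le g(s+t)$ for
all integers $s,t\ge0$: this is clear if $s,t\ge2$, and otherwise one summand
is zero. Hence $\alpha_j+g(\ell+1-j)\le\alpha_1+g(\ell)$ for $j\le\ell$,
and~\eqref{eq:gap} holds.
\end{proof}

\begin{remark}
If no partial sum of $P$ vanishes, for instance if the terms are linearly
independent, then $\val(P)\le\alpha_1+g(k)$. Indeed, take the least $\ell$ as
above, or $\ell=k$ if there is none. The same estimate gives
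$\val(P)=\val(Q)\le\alpha_1+g(\ell)$. This sharpens the bound
$\alpha_1+\binom k2$ given in~\cite{CGKPS13} for independent terms.
\end{remark}

\section{Algorithms}\label{sec:algo}

We now insert Theorem~\ref{thm:gap} into the algorithms of~\cite{KK05,CGKPS13}.
For $k\ge3$, the pieces passed to dense factorization have degree at most
$2k-5$ in each variable, instead of $\binom{k-1}2$ in~\cite{CGKPS13}.
Multiplicities are handled by differentiation, as in~\cite{CGKPS21}.

\begin{proposition}\label{prop:split}
Let $\KK$ have characteristic zero and let
$P=\sum_{j=1}^k a_jX^{\alpha_j}Y^{\beta_j}$ have exactly $k\ge1$ nonzero
monomials. From the exponents alone, one can partition the terms in polynomial
time as $P=\sum_tX^{p_t}Y^{q_t}S_t$, where each polynomial $S_t$ has degree at
most $g(k-1)$ in each variable, so that the following holds. For every
$F=Y-uX-v$ with $uv\ne0$, the multiplicity of $F$ in $P$ is the least of its
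multiplicities in the $S_t$.
\end{proposition}

\begin{proof}
Sort the terms by their exponent of $X$, and cut $P$ into $Q+R$ after the least
$\ell$ such that $\alpha_{\ell+1}>\alpha_1+g(\ell)$, if there is one. Since $F$
divides $P$ exactly when $P(X,uX+v)=0$, Theorem~\ref{thm:gap} shows that $F$
divides $P$ if and only if it divides $Q$ and $R$. The operator
$\theta=Y\,\partial/\partial Y$ only changes coefficients, so the same is true
of $\theta^iP=\theta^iQ+\theta^iR$. As $F$ does not divide $\theta F=Y$, this
operator lowers a positive multiplicity of $F$ by exactly one. Thus $F^m$
divides a polynomial $G$ if and only if $F$ divides $\theta^iG$ for all
$0\le i<m$. It follows that $F^m$ divides $P$ if and only if it divides $Q$
and~$R$.

The same argument applies with $X$ and $Y$ exchanged. Keep cutting the pieces,
in either variable, as long as possible; there are at most $k-1$ cuts. In each
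final piece, the exponents of each variable differ by at most $g(k-1)$.
Dividing it by its largest monomial factor, which is prime to $F$, gives~$S_t$.
\end{proof}

Let now $\KK$ be a number field, given by the minimal polynomial of a generator,
its elements being given by their coordinates in the power basis. Two standard
tasks over $\KK$ take deterministic polynomial time: finding the roots in $\KK$
of a univariate lacunary polynomial, with their multiplicities~\cite{Len99},
and factoring a dense bivariate polynomial~\cite{Len87}. With them we recover
the following result of~\cite{KK05,CGKPS13}.

\begin{theorem}
Over a number field, the linear factors of a nonzero bivariate lacunary
polynomial and their multiplicities can be computed in deterministic polynomial
time. One can also decide in deterministic polynomial time whether
$\sum_{j=1}^k a_jX^{\alpha_j}(uX+v)^{\beta_j}=0$.
\end{theorem}

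\begin{proof}
The factors $Y-uX-v$ with $uv\ne0$ are found by factoring the $S_t$ of
Proposition~\ref{prop:split}. The others come from univariate root finding.
The multiplicity of $X-a$ is the least multiplicity of $a$ as a root of a
nonzero coefficient of $P\in\KK[X][Y]$, and symmetrically for $Y-a$. That of
$Y-aX$ is the least multiplicity of $a$ as a root of $H(1,Y)$, where $H$ ranges
over the nonzero homogeneous components of $P$.

Finally, the sum in the statement vanishes exactly when
$\sum_ja_jX^{\alpha_j}Y^{\beta_j}$ is zero or has $Y-uX-v$ among its linear
factors.
\end{proof}

\section{Positive characteristic}\label{sec:posChar}

It is shown in~\cite{CGKPS13} that~\eqref{eq:old} remains true in
characteristic $p>\max_j(\alpha_j+\beta_j)$. Our proof uses the order of $\QQ$,
and Theorem~\ref{thm:val} does not extend to that range. Consider
\[P=-1+(1+X)^8-8X(1+X)^{16}-6X^2(1+X)^{26},\]
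which has four terms and degree $28$. In $\ZZ[X]$,
\[P\equiv-53\,(2X^2+20X^3+120X^4+568X^5+2351X^6)-13X^6\pmod{X^7}.\]
In characteristic $53$ its valuation is therefore $6=\binom42$, whereas the
maximum in Theorem~\ref{thm:val} equals~$5$.

\end{document}
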